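\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\title{A short proof of the error bounds for Liouville-Green expansions of exponential form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $d^{2}w/dz^{2}=\{u^{2}f(z)+g(z)\}w$ has Liouville-Green expansions for large $|u|$ whose coefficients all appear in the exponent. Dunster obtained computable error bounds for them, in bounded or unbounded complex domains, from Olver's general theorem on successive approximations. A short self-contained proof of these bounds is given. The equation for the relative error is written as an exact derivative in two ways, and this reduces the problem to one scalar differential inequality. The resulting bounds are somewhat sharper, the constant $4$ in the exponent being replaced by $2$. The same argument applies when $f$ depends on $u$.
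\end{abstract}

\section{Introduction and main results}
\label{sec1}

This paper concerns the error in the Liouville-Green (WKBJ) expansions for the equation
\begin{equation}
d^{2}w/dz^{2}=\{u^{2}f(z)+g(z)\}w. \label{original}
\end{equation}
The parameter $u\neq0$ is real or complex, and $z$ ranges over a complex domain, possibly unbounded, that contains no zero of $f$. In the Liouville variables $\xi=\int f^{1/2}dz$ and $W=f^{1/4}w$ the equation reads
\begin{equation}
d^{2}W/d\xi^{2}=\{u^{2}+\psi(\xi)\}W, \label{ode}
\end{equation}
where $\psi=g/f-f^{-3/4}\,d^{2}(f^{-1/4})/dz^{2}$. Let $\Delta$ be a $\xi$-domain in which $\psi$ is analytic. We take $\Delta$ to be simply connected, passing to its universal covering if necessary. Primes will denote derivatives with respect to $\xi$.

The expansions of exponential form are the formal solutions
\begin{equation}
\exp\Bigl\{\pm u\xi+\sum_{s=1}^{\infty}\frac{E_{s}(\xi)}{(\pm u)^{s}}\Bigr\},\qquad E_{s}(\xi)=\int F_{s}(\xi)\,d\xi, \label{formal}
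\end{equation}
of (\ref{ode}), in which
\begin{equation}
F_{1}=\tfrac12\psi,\qquad F_{s+1}=-\tfrac12F_{s}'-\tfrac12\sum_{k=1}^{s-1}F_{k}F_{s-k}\quad(s=1,2,3,\cdots). \label{rec}
\end{equation}

Explicit error bounds for the first approximation go back to Olver \cite{Olver61}. For the expansions (\ref{formal}) Dunster gave bounds in \cite{Dunster98}, and then in \cite[theorem 1.1]{Dunster20} more convenient ones that involve only the functions $F_{s}$. The latter underlie the turning point estimates of \cite{DGS}. Their proof converts (\ref{ode}) into a Volterra equation containing the error term and its derivative, and majorises the kernel and its derivative. It then appeals to a general theorem of Olver \cite[chap.~6, theorem 10.1]{Olver97}, in which the solution is constructed and estimated by successive approximations.

We show that this construction can be dispensed with. The solution is supplied by an initial value problem, and it is estimated directly in a few lines. The only results we assume are the existence theorem for linear differential equations with analytic coefficients and the Bolzano-Weierstrass theorem.

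The tools are classical: integrating factors, which amount here to variation of parameters, Gronwall's argument \cite{Gronwall}, and passage to the limit from finite initial points. Direct estimates have also been used for WKBJ approximations on real intervals. Arnold, Klein, K\"orner and Melenk \cite{AKKM} apply Gronwall's inequality to an energy in the oscillatory case, and Finster and Smoller \cite{FS} use invariant discs for the Riccati equation. The point of the present proof is the choice of a single majorant, (\ref{R}) below, which controls the error and its derivative together along complex paths.

We keep the notation of \cite{Dunster20}. For a positive integer $n$ let
\begin{equation}
S_{n}(u,\xi)=\sum_{s=1}^{n-1}\frac{E_{s}(\xi)}{u^{s}},\qquad T_{n}(u,\xi)=uS_{n}'(u,\xi)=\sum_{s=0}^{n-2}\frac{F_{s+1}(\xi)}{u^{s}}, \label{ST}
\end{equation}
and
\begin{equation}
\chi_{n}(u,\xi)=2F_{n}(\xi)-\sum_{s=1}^{n-1}\frac{G_{n,s}(\xi)}{u^{s}},\qquad G_{n,s}=\sum_{k=s}^{n-1}F_{k}F_{s+n-k-1}. \label{chi}
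\end{equation}
In what follows upper signs belong to $j=1$ and lower signs to $j=2$.

Fix a reference point $\alpha_{j}$. A piecewise continuously differentiable path $\mathcal{L}_{j}$ in $\Delta$ from $\alpha_{j}$ to $\xi$ is called \emph{progressive} if $\mathrm{Re}(\pm ut)$ is nondecreasing as $t$ traverses it. This includes the finite chains of $R_{2}$ arcs used in \cite{Dunster20}. The set of points $\xi$ reached by such paths is denoted by $\Xi_{j}(u,\alpha_{j})$, and along $\mathcal{L}_{j}$ we define
\begin{equation}
V_{n,j}=\frac{1}{|u|}\int_{\alpha_{j}}^{\xi}|T_{n}(\pm u,t)\,dt|,\qquad \Phi_{n,j}=\frac{1}{|u|^{n}}\int_{\alpha_{j}}^{\xi}|\chi_{n}(\pm u,t)\,dt|. \label{VPhi}
\end{equation}
The point $\alpha_{j}$ may lie at infinity, or on the boundary of $\Delta$, provided these integrals converge. As in \cite[chaps.~6 and 10]{Olver97}, it is then understood to be the end of a given curve $\mathcal{M}_{j}$, with which the paths coincide near $\alpha_{j}$.

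\begin{theorem}\label{thm1}
For $j=1,2$ equation (\ref{ode}) has a solution
\begin{equation}
W_{n,j}(u,\xi)=\exp\{S_{n}(\pm u,\xi)\}\{e^{\pm u\xi}+\varepsilon_{n,j}(u,\xi)\}, \label{W}
\end{equation}
analytic in $\Delta$, such that for every $\xi\in\Xi_{j}(u,\alpha_{j})$ and every progressive path from $\alpha_{j}$ to $\xi$
\begin{equation}
|\varepsilon_{n,j}|,\ \Bigl|\frac1u\frac{\partial\varepsilon_{n,j}}{\partial\xi}\Bigr|\leq|e^{\pm u\xi}|\,e^{2V_{n,j}}\bigl(e^{\Phi_{n,j}}-1\bigr). \label{new}
\end{equation}
In particular,
\begin{equation}
|\varepsilon_{n,j}|,\ \Bigl|\frac1u\frac{\partial\varepsilon_{n,j}}{\partial\xi}\Bigr|\leq|e^{\pm u\xi}|\,\Phi_{n,j}\exp\{4V_{n,j}+\Phi_{n,j}\}. \label{old}
\end{equation}
\end{theorem}

\noindent\textbf{Remark 1.} The bounds (\ref{old}) are those of \cite[theorem 1.1]{Dunster20}. They follow from (\ref{new}) because $e^{\Phi}-1\leq\Phi e^{\Phi}$. No lower bound on $|u|$ is required. When $n=1$ we have $T_{1}=0$ and $\chi_{1}=\psi$, and (\ref{new}) is Olver's classical bound for the first approximation.

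\medskip
\noindent\textbf{Remark 2.} We shall see that $W_{n,j}$ is the only solution for which $e^{\mp u\xi}\varepsilon_{n,j}$ and $e^{\mp u\xi}\varepsilon_{n,j}'$ tend to zero at $\alpha_{j}$, so it is the solution considered in \cite{Dunster20}. Since $\mathcal{M}_{j}$ is arbitrary, it also follows that (\ref{new}) holds on any progressive path along which a given solution has this behaviour, however that path approaches infinity.

\medskip
Dunster refines his bounds by comparing two truncations of the series \cite[theorem 1.2]{Dunster20}. The corresponding consequence of (\ref{new}), which implies his result, is as follows.

\begin{theorem}\label{thm2}
Let $\alpha_{j}$ be at infinity, let $r$ be a positive integer, and suppose that the integrals (\ref{VPhi}) converge for both $n$ and $n+r$. Then the solution $\exp\{-S_{n}(\pm u,\alpha_{j})\}W_{n,j}(u,\xi)$ is unchanged when $n$ is replaced by $n+r$, and for $\xi\in\Xi_{j}(u,\alpha_{j})$
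\begin{equation}
|e^{\mp u\xi}\varepsilon_{n,j}|\leq|e^{D}-1|+\exp\{\mathrm{Re}\,D+2V_{n+r,j}\}\bigl(e^{\Phi_{n+r,j}}-1\bigr), \label{refined}
\end{equation}
where
\begin{equation}
D=\Bigl[\,\sum_{s=n}^{n+r-1}\frac{E_{s}(t)}{(\pm u)^{s}}\Bigr]_{t=\alpha_{j}}^{t=\xi}. \label{D}
\end{equation}
\end{theorem}

Both theorems are proved in section \ref{sec2}. In section \ref{sec3} the argument is carried over to equations in which $f$ depends on $u$.

\section{Proof and extensions of theorem \ref{thm1}}
\label{sec2}

Changing the sign of $u$ preserves (\ref{ode}) and interchanges the cases $j=1$ and $j=2$. We therefore take $j=1$ and omit the subscripts $n$ and $j$.

\begin{proof}[Proof of theorem \ref{thm1}]
We first note that
\begin{equation}
\psi-2uS'-S''-S'^{2}=u^{1-n}\chi. \label{residual}
\end{equation}
Indeed, insert $S'=\sum_{s=1}^{n-1}F_{s}u^{-s}$ on the left. By (\ref{rec}) the coefficient of $u^{-s}$ vanishes for $s<n-1$ and equals $2F_{n}$ for $s=n-1$. The remaining powers $u^{1-n-s}$ ($1\leq s\leq n-1$) come from $-S'^{2}$ alone, and have the coefficients $-G_{n,s}$.

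Write $W=e^{u\xi+S}(1+\eta)$ and $v=\eta'/u$, so that
\begin{equation}
\varepsilon=e^{u\xi}\eta,\qquad \varepsilon'/u=e^{u\xi}(\eta+v). \label{eps}
\end{equation}
By (\ref{residual}), equation (\ref{ode}) becomes $\eta''+2(u+S')\eta'=u^{1-n}\chi(1+\eta)$, that is,
\begin{equation}
v'+2uv=h,\qquad\text{where}\quad h=\frac{\chi}{u^{n}}(1+\eta)-\frac{2T}{u}\,v. \label{h}
\end{equation}
Since $uv=\eta'$, this can be read in two ways:
\begin{equation}
(v+2\eta)'=h,\qquad (e^{2u\xi}v)'=e^{2u\xi}h. \label{two}
\end{equation}

Suppose that $\alpha\in\Delta$, and let $W$ be the solution with $\eta(\alpha)=v(\alpha)=0$. Integration of (\ref{two}) along a progressive path gives
\[
v+2\eta=\int_{\alpha}^{\xi}h(t)\,dt,\qquad v=\int_{\alpha}^{\xi}e^{2u(t-\xi)}h(t)\,dt.
\]
On the path $|e^{2u(t-\xi)}|\leq1$, so both quantities are bounded in modulus by
\begin{equation}
R=\int_{\alpha}^{\xi}|h(t)\,dt|. \label{R}
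\end{equation}
So are half their difference and half their sum. Thus
\begin{equation}
|v|,\ |\eta|,\ |\eta+v|\leq R. \label{three}
\end{equation}
This holds at each point of the path, because an initial piece of a progressive path is progressive. Regard $R$, $V$ and $\Phi$ as functions of arc length, and denote their derivatives by dots. From (\ref{h}) and (\ref{three}),
\[
\dot R=|h|\leq\dot\Phi\,(1+R)+2\dot VR,
\]
and therefore
\[
\bigl(e^{-2V-\Phi}R\bigr)^{\textstyle\cdot}\leq e^{-2V-\Phi}\dot\Phi\leq e^{-\Phi}\dot\Phi.
\]
All three functions vanish at $\alpha$, so integration yields $R\leq e^{2V}(e^{\Phi}-1)$. By (\ref{eps}) and (\ref{three}) this proves (\ref{new}).

Suppose now that $\alpha$ is at infinity or on the boundary. Choose points $\beta_{k}\to\alpha$ along $\mathcal{M}$, and let $W^{(k)}$ be the solution just obtained with reference point $\beta_{k}$. A progressive path from $\alpha$ to $\xi$ passes through $\beta_{k}$ for all large $k$. For those $k$ the error term of $W^{(k)}$ satisfies (\ref{new}), since extending the integrals back to $\alpha$ can only increase the bound. In particular, the values of $W^{(k)}$ and its derivative at one fixed point of $\Xi$ are bounded, and so converge along a subsequence. A solution depends linearly on these two values. Hence, along this subsequence, $W^{(k)}$ and its derivative converge throughout $\Delta$ to a solution $W$ and its derivative. The bound (\ref{new}) passes to the limit for every $\xi$ and every path.
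\end{proof}

The gain in the constant has a simple source. In \cite{Dunster20} the terms $2T\varepsilon$ and $-2T\varepsilon'/u$ are estimated separately. Their sum is $-2Te^{u\xi}v$, and by (\ref{three}) this obeys the same bound as either term alone.

We turn to remark 2 and theorem \ref{thm2}. Let $W=e^{u\xi+S}(1+\eta)$ and $\tilde W=e^{u\xi+\tilde S}(1+\tilde\eta)$ be solutions of (\ref{ode}), where $\tilde S$ is $S_{n}$ or $S_{n+r}$. Suppose that $\eta$, $\tilde\eta$ and their derivatives tend to zero as $\xi\to\alpha$ along a progressive path. In this limit their Wronskian, which is a constant, satisfies
\begin{equation}
W\tilde W'-W'\tilde W=W\tilde W\{\tilde S'-S'+o(1)\}. \label{wronskian}
\end{equation}
The factor $W\tilde W$ stays bounded: $e^{u\xi}$ is bounded because the path is progressive, and $S$ and $\tilde S$ have finite limits because their derivatives are absolutely integrable. If $\tilde S=S$ the Wronskian is therefore zero. As $\tilde W/W\to1$, the two solutions coincide, which is the uniqueness asserted in remark 2.

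\begin{proof}[Proof of theorem \ref{thm2}]
Take $W=W_{n,1}$ and $\tilde W=W_{n+r,1}$; by (\ref{new}) these have the required behaviour at $\alpha$. The function $\tilde S'-S'$ is absolutely integrable over a path of infinite length, so it tends to zero along some sequence of points approaching $\alpha$. By (\ref{wronskian}) the Wronskian again vanishes, and letting $\xi\to\alpha$ gives $e^{-S(\alpha)}W=e^{-\tilde S(\alpha)}\tilde W$. Equivalently $\eta=(e^{D}-1)+e^{D}\tilde\eta$, and (\ref{refined}) follows on applying (\ref{new}) to $\tilde\eta$.
\end{proof}

\section{More general form of equation}
\label{sec3}

The proof of theorem \ref{thm1} used the coefficients only through (\ref{residual}), and it does not require the leading exponent to be linear in $\xi$. Consider any equation
\begin{equation}
d^{2}W/d\xi^{2}=q(\xi)W \label{general}
\end{equation}
with $q$ analytic in $\Delta$. Let $\lambda$ and $S$ be analytic in $\Delta$, and put
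\[
\zeta=\int\lambda\,d\xi,\qquad \rho=q-(\lambda+S')'-(\lambda+S')^{2}.
\]
All of these functions may depend on $u$. A path from $\alpha$ to $\xi$ is now called progressive if $\lambda\neq0$ and $\mathrm{Re}\,\zeta$ is nondecreasing along it. In place of (\ref{VPhi}), and with the same conventions at $\alpha$, let
\begin{equation}
V=\int_{\alpha}^{\xi}\Bigl|\Bigl(S'+\frac{\lambda'}{2\lambda}\Bigr)dt\Bigr|,\qquad \Phi=\int_{\alpha}^{\xi}\Bigl|\frac{\rho}{\lambda}\,dt\Bigr|. \label{VPhi2}
\end{equation}

\begin{theorem}\label{thm3}
Equation (\ref{general}) has a solution $W=e^{S}\{e^{\zeta}+\varepsilon\}$ such that along every progressive path from $\alpha$
\begin{equation}
|\varepsilon|,\ |\varepsilon'/\lambda|\leq|e^{\zeta}|\,e^{2V}\bigl(e^{\Phi}-1\bigr). \label{generalbound}
\end{equation}
\end{theorem}

\begin{proof}
Put $\varepsilon=e^{\zeta}\eta$ and $v=\eta'/\lambda$, so that $\varepsilon'/\lambda=e^{\zeta}(\eta+v)$. Then (\ref{general}) becomes
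\[
v'+2\lambda v=h,\qquad\text{where}\quad h=\frac{\rho}{\lambda}(1+\eta)-\Bigl(2S'+\frac{\lambda'}{\lambda}\Bigr)v.
\]
Thus (\ref{two}) holds with $u\xi$ replaced by $\zeta$, and the proof of theorem \ref{thm1} applies unchanged from that point on.
\end{proof}

When $f=f_{0}+u^{-1}f_{1}$ in (\ref{original}), the Liouville transformation based on $f_{0}$ leads to $q=u^{2}+u\phi+\psi$ with $\phi=f_{1}/f_{0}$. This case is treated by a separate argument in \cite[theorem 3.1]{Dunster20}. In the notation of that theorem, take $\lambda=\pm(u+\frac12\phi)$ and $S'=\pm T_{n}^{\pm}/u$. Then $\rho=(\pm u)^{1-n}\chi_{n}^{\pm}$, and with $\kappa_{0}$ the supremum of $|u/\lambda|$ on the path we have
\[
2V\leq\frac{2}{|u|}\int_{\alpha}^{\xi}|T_{n}^{\pm}\,dt|+\frac{\kappa_{0}}{2|u|}\int_{\alpha}^{\xi}|\phi'\,dt|,\qquad \Phi\leq\frac{\kappa_{0}}{|u|^{n}}\int_{\alpha}^{\xi}|\chi_{n}^{\pm}\,dt|.
\]
The bounds of that theorem now follow from (\ref{generalbound}) and $e^{\Phi}-1\leq\Phi e^{\Phi}$.

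\end{document}
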